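\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dV}{\mathrm{d}_V}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\Reeb}{\mathcal{R}}
\newcommand{\dx}[1]{\dd^{m-1}x_{#1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ima}{Im}

\title{CLASSIFICATION OF THE DARBOUX THEOREMS\\
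FOR VARIATIONAL MULTICONTACT STRUCTURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A variational (pre)multicontact manifold is known to have adapted coordinates, in which the structure form still contains arbitrary functions besides the Hamiltonian. We find all the pointwise linear types for which a true Darboux theorem holds, that is, for which the type determines the structure locally up to the Hamiltonian. Over a spacetime of dimension $m$ they are the trivial type, the types of mechanics (with at least two degrees of freedom if $m\geq2$), and, if $m\geq3$, the types of the canonical Hamiltonian model. For every other type, an explicit construction gives a structure without Darboux coordinates. The canonical model is characterized by a rank condition, together with an involutivity condition which is needed only for $m=2$. Finally, we show that for $m\geq4$ the variational hypothesis cannot be dropped: without it, there are continuous families of types with a Darboux theorem.
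\end{abstract}

\noindent\textbf{MSC\,2020 codes:}
{\sl Primary:} 53D10, 53C15, 70S05.
{\sl Secondary:} 53C10, 58A10, 58A17.

{\setcounter{tocdepth}{2}\small\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In symplectic and in contact geometry, a nondegeneracy condition at each point is enough to put the structure in canonical form on a neighbourhood. This is Darboux's theorem, and it explains why Hamilton's equations look the same on every phase space. The structures of classical field theory behave differently. Their defining forms have many inequivalent pointwise {\sl linear types}, and even a constant type need not determine the local structure \cite{RW}.

Darboux theorems in this setting have been obtained one type at a time. G.~Martin \cite{Ma} treated bundles of forms and A.~Awane \cite{Aw} treated $k$-symplectic structures, both by means of an integrable polarization. M.~Forger and L.G.~Gomes \cite{FG} extended these results to fiber bundles. They observed that the polarization of a polysymplectic form is automatically integrable if the form has at least three components, but not if it has two. The same threshold had appeared in R.~Bryant's normal form, which recognizes the contact system of a first-order jet bundle by numerical invariants \cite[Chap.~II, \S4]{EDS}. The $k$-contact Darboux theorem \cite{GGMRR} also assumes an integrable polarization (see \cite{GRR,LRS}, and \cite{GLRR} for related structures). Recently, M.~de Le\'on, R.~Izquierdo-L\'opez and M.~Lainz \cite{LIL} have described the obstructions to flatness for a given multisymplectic type by means of Spencer cohomology. These works do not determine the set of all the types for which a Darboux theorem holds.

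Multicontact structures were introduced by M.~de Le\'on, J.~Gaset, M.C.~Mu\~noz-Lecanda, X.~Rivas and N.~Rom\'an-Roy \cite{LGMRR} as the geometry of action-dependent field theories. Such a structure is a pair of $m$-forms $(\Theta,\omega)$, where $\omega$ is the spacetime volume. For the {\sl variational} ones, which are those carrying the field equations, the Darboux-like theorem \cite[Theorem 3.17]{LGMRR} provides coordinates with $\omega=\dd^mx$ and
\begin{equation}\label{eq:old}
\Theta=H\,\omega+\big(\dd s^\mu+f^\mu_I(x,u)\,\dd u^I\big)\wedge\dx{\mu}\,.
\end{equation}
The functions $f^\mu_I$ are left undetermined. In the Hamiltonian formalism, on the other hand, one has
\begin{equation}\label{eq:can}
\Theta=H\,\omega+\big(\dd s^\mu-p^\mu_i\,\dd y^i\big)\wedge\dx{\mu}\,.
\end{equation}
Later papers have developed the applications \cite{LGMRR2} and wider notions of multicontact form \cite{LIR,LIRRV}, among which the original structures are called {\sl special}. The general local description recalled in \cite{LIRRV} is still the one by adapted coordinates.

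Our purpose is to decide exactly when the functions $f^\mu_I$ can be normalized. We call a linear type a {\sl Darboux type} if all the structures having this type at every point are locally isomorphic, up to the Hamiltonian term $H\omega$. The main result, Theorem \ref{thm:main}, is the complete list of variational Darboux types, in all dimensions. It consists of the type with no variables $u^I$; the types of mechanics, with $m=1$ or with at least two degrees of freedom; and the types of \eqref{eq:can} with $m\geq3$. No polarization, genericity or analyticity is assumed, and premulticontact structures are included.

The positive half of the classification (Theorem \ref{thm:can} and Proposition \ref{prop:mech}) adapts the ideas of Bryant and of Forger and Gomes to the multicontact setting. The essential new part is that there are no other Darboux types. This cannot be checked case by case, since the variational types correspond to arbitrary nondegenerate vector-valued $2$-forms. Instead, we construct a family of deformations of the flat model which is available for every type and does not change the type. We then prove that, when $m\geq2$ and the $2$-form has $m$ independent components, these deformations can all be trivial only for the type of \eqref{eq:can}.

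Section \ref{sec:prel} recalls the definitions and introduces linear types and their symbols. Section \ref{sec:alg} contains the linear algebra, and Section \ref{sec:darboux} the Darboux theorems and their classification. In Section \ref{sec:ex} we discuss Maxwell's theory, $k$-contact forms and non-variational structures.

Manifolds and maps are smooth, and repeated upper and lower indices are summed unless a sum is displayed. We write $\dx{\mu}=i(\partial/\partial x^\mu)\dd^mx$, and $\langle\,\cdot\,\rangle$ denotes linear span.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary concepts}\label{sec:prel}

\subsection{Multicontact and premulticontact structures}

We use the definitions of \cite{LGMRR}. Let $P$ have dimension $m+N$, with $N\geq m\geq1$. Let $\Theta$ and $\omega$ be $m$-forms of constant rank such that $\omega$ is closed and $V=\ker\omega$ has rank $N$. Locally, $\omega=\dd^mx=\dd x^1\wedge\dots\wedge\dd x^m$, and any such functions $x^\mu$ are called {\sl base coordinates}. The vectors of $V$ are {\sl vertical}, the leaves of $V$ are the {\sl fibers}, and a form is {\sl semibasic} if its contraction with every vertical vector vanishes. The {\sl Reeb} and the {\sl characteristic} distributions are
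\[
\Reeb=\{v\in V\mid i(v)\dd\Theta\in\langle\omega\rangle\}\,,\qquad
\mathcal{C}=V\cap\ker\Theta\cap\ker\dd\Theta\,.
\]

\begin{definition}
The pair $(\Theta,\omega)$ is a \textbf{premulticontact structure} if, for some $k\geq0$, we have $\rk\Reeb=m+k$, $\rk\mathcal{C}=k$, and $\{i(v)\Theta\mid v\in\Reeb\}$ is the bundle of semibasic $(m-1)$-forms. It is a \textbf{multicontact structure} if $k=0$. It is \textbf{variational} if $i(v)i(w)\Theta=0$ for all $v,w\in V$.
\end{definition}

The distribution $\mathcal{C}$ is involutive \cite[Lemma 3.5]{LGMRR}. Its sections annihilate $\Theta$, $\omega$ and their differentials, so both forms descend to the local leaf space of $\mathcal{C}$. There the Reeb distribution is $\Reeb/\mathcal{C}$, and the induced pair is multicontact. Thus a premulticontact manifold is locally the product of a multicontact manifold and $\R^k$. For this reason we take $k=0$ from now on. All the results hold for $k>0$, if the type is understood as the type of the leaf space and the charts are completed with $k$ coordinates which do not appear in $\Theta$ or $\omega$.

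The next result is the theorem on adapted coordinates of \cite{LGMRR}. We give a proof because we need it for prescribed base coordinates, and also without the variational hypothesis.

\begin{proposition}\label{prop:adapted}
On a multicontact manifold, any base coordinates around a point can be completed to a chart $(x^\mu,u^I,s^\mu)$ in which
\begin{equation}\label{eq:adapted}
\Theta=H\,\omega+\vartheta+\dd s^\mu\wedge\dx{\mu}\,,\qquad \Reeb=\langle\partial/\partial s^\mu\rangle\,,
\end{equation}
where $H$ is a function and $\vartheta$ is an $m$-form in the variables $(x,u)$. The structure is variational if, and only if, one can take $\vartheta=\theta^\mu\wedge\dx{\mu}$ with $\theta^\mu=f^\mu_I(x,u)\,\dd u^I$.

Conversely, a form $\Theta$ of constant rank given by this expression is multicontact if no nonzero $v\in\langle\partial/\partial u^I\rangle$ satisfies $i(v)\dd\vartheta\in\langle\omega\rangle$.
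\end{proposition}

\begin{proof}
Contraction with $\Theta$ is an isomorphism from $\Reeb$ onto the semibasic $(m-1)$-forms. Hence there are unique sections $R_\mu$ of $\Reeb$ with $i(R_\mu)\Theta=\dx{\mu}$. Writing $i(R_\mu)\dd\Theta=\Gamma_\mu\omega$, we have $\Lie_{R_\mu}\Theta=\Gamma_\mu\omega$. The bracket $[R_\mu,R_\nu]$ is vertical, and the identity $i([X,Y])=\Lie_X\,i(Y)-i(Y)\Lie_X$ gives
\[
i([R_\mu,R_\nu])\Theta=0\,,\qquad i([R_\mu,R_\nu])\dd\Theta=(R_\mu\Gamma_\nu-R_\nu\Gamma_\mu)\,\omega\,.
\]
So the bracket lies in $\Reeb$ and vanishes. As $R_\mu x^\nu=0$, there is a chart $(x,u,s)$ with $R_\mu=\partial/\partial s^\mu$. The form $\Theta-\dd s^\mu\wedge\dx{\mu}$ contains no $\dd s^\mu$, and its derivatives with respect to the $s^\mu$ are multiples of $\omega$. This proves \eqref{eq:adapted}. The variational condition says that no monomial of $\vartheta$ contains two factors $\dd u^I$.

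For the converse, if $v\in\langle\partial/\partial u^I\rangle$ and $v'=v+b^\mu\partial/\partial s^\mu$, then $i(v')\dd\Theta=v'(H)\omega+i(v)\dd\vartheta$. Hence $\Reeb=\langle\partial/\partial s^\mu\rangle$, and the remaining conditions follow from $i(\partial/\partial s^\mu)\Theta=\dx{\mu}$.
\end{proof}

In the variational case $\Theta$ is given by \eqref{eq:old}, and its rank is automatically constant. We denote by $\dV$ the exterior derivative in the variables $u$, with $x$ as a parameter.

\begin{remark}\label{rem:absorb}
For a function $S(x,u)$, the forms $\dd S\wedge\dx{\mu}$ and $\dV S\wedge\dx{\mu}$ differ by a multiple of $\omega$. Therefore, up to a change of $H$, only the restrictions of the $\theta^\mu$ to the fibers matter, and terms $\dV S^\mu$ in $\theta^\mu$ are removed by replacing $s^\mu$ with $s^\mu+S^\mu$.
\end{remark}

\subsection{Linear types and symbols}

The function $H$ in \eqref{eq:adapted} is arbitrary and specifies the dynamics. As in mechanics, a Darboux theorem must leave it free.

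\begin{definition}\label{def:type}
Let $(P,\Theta,\omega)$ and $(P',\Theta',\omega')$ be multicontact manifolds, ${\rm p}\in P$ and ${\rm p}'\in P'$.
\begin{enumerate}[{\rm(1)}]
\item They have the same \textbf{linear type} at ${\rm p}$ and ${\rm p}'$ if there is an isomorphism $\ell\colon\T_{\rm p}P\to\T_{{\rm p}'}P'$ with
\[
\ell^*\omega'=\omega\,,\qquad \ell^*\Theta'-\Theta\in\langle\omega\rangle\,,\qquad \ell^*\dd\Theta'-\dd\Theta\in\T^*_{\rm p}P\wedge\omega\,.
\]
\item They are \textbf{equivalent} at ${\rm p}$ and ${\rm p}'$ if there is a local diffeomorphism $F$ with $F({\rm p})={\rm p}'$, $F^*\omega'=\omega$ and $F^*\Theta'=\Theta+h\,\omega$ for some function $h$.
\end{enumerate}
The linear type of a manifold of constant type is a \textbf{Darboux type} if any two multicontact manifolds of this constant type are equivalent at every pair of points.
\end{definition}

Clearly (2) implies (1), and the variational condition depends only on the linear type.

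Suppose that the structure is variational, and put $W_{\rm p}=V_{\rm p}/\Reeb_{\rm p}$ and $E_{\rm p}=\T_{\rm p}P/V_{\rm p}$. The second space is the tangent space of spacetime, with the volume form induced by $\omega$. By \eqref{eq:old},
\begin{equation}\label{eq:dTheta}
\dd\Theta\equiv\dV\theta^\mu\wedge\dx{\mu}\pmod{\T^*P\wedge\omega}\,.
\end{equation}
Hence there is a skew-symmetric bilinear map $B_{\rm p}\colon W_{\rm p}\times W_{\rm p}\to E_{\rm p}$ defined by
\[
i(w)i(v)\dd\Theta=i\big(B_{\rm p}(v,w)\big)\omega\,,\qquad\text{that is,}\qquad B_{\rm p}=\dV\theta^\mu\otimes\frac{\partial}{\partial x^\mu}\,.
\]
We call it the {\sl symbol} of the structure at ${\rm p}$. By the definition of $\Reeb$, it is {\sl nondegenerate}: $B_{\rm p}(v,\cdot)=0$ implies $v=0$. Conversely, by Proposition \ref{prop:adapted}, any $\R^m$-valued $1$-form $\theta=(\theta^\mu)$ with $\dV\theta$ nondegenerate defines a variational multicontact structure
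\begin{equation}\label{eq:Thetatheta}
\Theta[\theta]=(\dd s^\mu+\theta^\mu)\wedge\dx{\mu}\,,\qquad\omega=\dd^mx\,.
\end{equation}

\begin{definition}
A \textbf{symbol} is a nondegenerate skew-symmetric bilinear map $B\colon W\times W\to E$, where $W$ is a finite-dimensional real vector space and $E$ is an $m$-dimensional one with a volume form. Two symbols are \textbf{isomorphic} if $B'(\kappa v,\kappa w)=g\,B(v,w)$ for linear isomorphisms $\kappa$ and $g$, with $g$ preserving the volume.
\end{definition}

It is enough that $g$ preserve the orientation, because $\kappa$ can be rescaled. Two variational structures have the same linear type at two points if, and only if, their symbols are isomorphic. One implication holds because the symbol is intrinsic. For the other, write $\Theta$ and \eqref{eq:dTheta} in the coframe $(\dd x^\mu,\dd u^I,\dd s^\mu+\theta^\mu)$.

Every symbol $B$, with $E=\R^m$, is the constant type of its {\sl flat model} $\Theta[\theta_B]$, where
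\[
\theta_B=\tfrac12B(u,\dd u)\,,\qquad \dd\theta_B=B\,,\qquad u\in W\,.
\]
The maps $(x,u,s)\mapsto(x+b,\,u+a,\,s+c-\frac12B(a,u))$ preserve this model and act transitively. Thus $B$ is a Darboux type if, and only if, every structure of constant type $B$ has, around every point, {\sl Darboux coordinates}: a chart in which $\omega=\dd^mx$ and $\Theta=H\omega+\Theta[\theta_B]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The linear algebra of symbols}\label{sec:alg}

Let $B$ be a symbol. For $\xi\in E^*$ we put $B_\xi=\xi\circ B$ and $K_\xi=\ker B_\xi$. The map $B^\flat\colon W\to W^*\otimes E$, $v\mapsto B(v,\cdot)$, is injective. A subspace of $W$ is {\sl isotropic} if $B$ vanishes on it. Annihilators are denoted by ${}^\circ$.

\subsection{Mechanical and canonical symbols}

\begin{definition}
A symbol is \textbf{trivial} if $W=0$. It is \textbf{mechanical}, with $n\geq1$ degrees of freedom, if $B=\beta\otimes e$, where $0\neq e\in E$, $\beta$ is a symplectic form and $\dim W=2n$. It is \textbf{canonical}, with $n\geq1$ fields, if there are a basis $(e_\mu)$ of $E$ and linear coordinates $(y^i,p^\mu_i)$ on $W$, $1\leq i\leq n$, such that
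\[
B=(\dd y^i\wedge\dd p^\mu_i)\otimes e_\mu\,.
\]
\end{definition}

A change of the basis $(e_\mu)$ is compensated by a change of the $p^\mu_i$. So, for given $m$ and $n$, there is one canonical type; likewise there is one mechanical type. For $m=1$ they coincide, and there are no other nontrivial symbols. If $B$ is canonical and $m\geq2$, the isotropic subspace
\[
L=\langle\partial/\partial p^\mu_i\rangle=\sum_{\xi\neq0}K_\xi
\]
is determined by $B$; it is called the {\sl polarization}.

\begin{lemma}\label{lem:pol}
If $W$ has an isotropic subspace $L$ of codimension $n\geq1$ and dimension $mn$, then $B$ is canonical.
\end{lemma}

\begin{proof}
We have $B^\flat(L)\subset L^\circ\otimes E$, with equality by dimensions. Let $q_1,\dots,q_n$ span a complement of $L$, let $(y^i)$ be the dual basis of $L^\circ$, and define a basis $(l^i_\mu)$ of $L$ by $B^\flat(l^i_\mu)=-y^i\otimes e_\mu$. Write $B=B^\mu e_\mu$. The vectors $q_i'=q_i+\frac12B^\mu(q_i,q_j)\,l^j_\mu$ satisfy $B(q_i',q_j')=0$ and $B(q_i',l^j_\mu)=\delta^j_ie_\mu$. The coordinates dual to $(q_i',l^i_\mu)$ are the required ones.
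\end{proof}

Canonical symbols can be recognized by ranks alone. This is the linear algebra behind Bryant's normal form \cite[Chap.~II, \S4]{EDS}; we include a proof.

\begin{proposition}\label{prop:rank}
Let $B$ be a nontrivial symbol and $2n=\max_\xi\rk B_\xi$. Then $\dim W\leq(m+1)n$, and equality holds if, and only if, $B$ is canonical.
\end{proposition}

\begin{proof}
The case $m=1$ is clear, and so is the equality for canonical symbols. Let $m\geq2$. Choose a basis $\xi^1,\dots,\xi^m$ of $E^*$ with $\rk B_{\xi^1}=2n$, and write $W=U\oplus K$, where $K=K_{\xi^1}$. In block form,
\[
B_{\xi^1}=\begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad
B_\xi=\begin{pmatrix}A_\xi&C_\xi\\-C_\xi^T&D_\xi\end{pmatrix},\qquad C_\xi\colon K\to U^*\,.
\]
Since $\rk(B_{\xi^1}+tB_\xi)\leq2n$, the Schur complement $tD_\xi+t^2C_\xi^T(J+tA_\xi)^{-1}C_\xi$ vanishes for small $t$. Its first three coefficients give
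\begin{equation}\label{eq:schur}
D_\xi=0\,,\qquad C_\xi^TJ^{-1}C_\xi=0\,,\qquad C_\xi^TJ^{-1}A_\xi J^{-1}C_\xi=0\,.
\end{equation}
Write $C_\mu$ for $C_{\xi^\mu}$. Then $\Lambda_\mu=\Ima C_\mu$ is isotropic for the symplectic form $J^{-1}$ on $U^*$, so $\dim\Lambda_\mu\leq n$. By nondegeneracy, $(C_2,\dots,C_m)\colon K\to\Lambda_2\oplus\dots\oplus\Lambda_m$ is injective. Hence $\dim W\leq2n+(m-1)n$.

If equality holds, this map is bijective and each $\Lambda_\mu$ is Lagrangian. Let $\mu\neq\nu$, both at least $2$. Polarizing the second identity in \eqref{eq:schur} gives $C_\mu^TJ^{-1}C_\nu+C_\nu^TJ^{-1}C_\mu=0$. Evaluate it on $k,k'\in K$ with $C_\nu k=0$, while $C_\mu k\in\Lambda_\mu$ and $C_\nu k'\in\Lambda_\nu$ are arbitrary. We find that $\Lambda_\mu$ and $\Lambda_\nu$ are orthogonal, hence equal. Call this common subspace $\Lambda$, and put $L=J^{-1}\Lambda\oplus K$. The form $B_{\xi^1}$ vanishes on $L$ because $\Lambda$ is Lagrangian, and the forms $B_{\xi^\mu}$, $\mu\geq2$, vanish on $L$ by \eqref{eq:schur}. As $L$ has dimension $mn$ and codimension $n$, Lemma \ref{lem:pol} applies.
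\end{proof}

\subsection{A rigidity property of canonical symbols}

The following result is the algebraic core of the classification. Its hypothesis will be obtained from the Darboux property in Section \ref{sec:obstr}.

\begin{proposition}\label{prop:key}
Let $m\geq2$, and let $B$ be a symbol whose values span $E$. Assume that, for every $a\in W$ and $\xi\in E^*$, there is a linear map $W\to\End W$, $z\mapsto Y_z$, such that
\begin{align}
B(Y_zv,w)+B(v,Y_zw)&=B_\xi(v,w)\,B(a,z)\,,\label{eq:Y1}\\
Y_zv-Y_vz&=B_\xi(z,v)\,a\label{eq:Y2}
\end{align}
for all $v,w,z\in W$. Then $B$ is canonical.
\end{proposition}

\begin{proof}
Applying \eqref{eq:Y2} to $Y_zw$ in \eqref{eq:Y1}, we obtain
\begin{equation}\label{eq:Y3}
B(Y_zv,w)=B_\xi(v,w)\,B(a,z)+B_\xi(z,w)\,B(a,v)-B(v,Y_wz)\,.
\end{equation}
For $0\neq e\in E$, define
\[
L_e=\{v\in W\mid B^\flat(v)\in W^*\otimes e\}\,,\qquad
\Phi_e=\{\phi\in W^*\mid\phi\otimes e\in B^\flat(W)\}\,.
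\]
Let $L=\sum_{e\neq0}L_e$ and $L^\perp=\{w\in W\mid B(L,w)=0\}$. We will show that $L$ satisfies the hypothesis of Lemma \ref{lem:pol}.

\smallskip
\noindent{\sl Step 1: $L$ and $L^\perp$ are invariant, and all the $L_e$ have the same dimension.}
The vectors $B(a,z)$ span $E$. Adding instances of \eqref{eq:Y1}, we see that for all $\xi\in E^*$ and $e\in E$ there exists $A\in\End W$ with
\begin{equation}\label{eq:A}
B(Av,w)+B(v,Aw)=B_\xi(v,w)\,e\,.
\end{equation}
Let $A$ be any solution, and $T=\xi\otimes e\in\End E$. Then $B(\exp(tA)v,\exp(tA)w)=\exp(tT)B(v,w)$, so $\exp(tA)$ maps $L_{e'}$ onto $L_{\exp(tT)e'}$. Hence $A$ preserves $L$ and, by \eqref{eq:A}, also $L^\perp$. In particular, every $Y_z$ preserves $L$. Moreover, the maps $\exp(tT)$ include the transvections. These generate ${\rm SL}(E)$, which is transitive on $E\setminus\{0\}$, so $\dim L_e$ does not depend on $e$.

\smallskip
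\noindent{\sl Step 2: $L$ and all the $K_\zeta$, with $\zeta\neq0$, are isotropic.}
Let $v\in K_\zeta$ and $\xi\in E^*$. Take $e$ with $\zeta(e)=1$ and $A$ as in \eqref{eq:A}, and put $\dot v=Av$. Applying $\zeta$ to \eqref{eq:A} gives
\begin{equation}\label{eq:dot}
B_\zeta(\dot v,\cdot)=B_\xi(v,\cdot)\,.
\end{equation}
The left-hand side vanishes on $K_\zeta$. Since $\xi$ is arbitrary, $K_\zeta$ is isotropic. Each $L_e$ is contained in $K_\zeta$ for any $\zeta\neq0$ with $\zeta(e)=0$, so it is isotropic too. For independent $e,e'$ we have $B(L_e,L_{e'})\subset\langle e\rangle\cap\langle e'\rangle=0$. Thus $L$ is isotropic.

\smallskip
\noindent{\sl Step 3: all the $\Phi_e$ are equal to a single space $\Phi$, and $B^\flat(L)=\Phi\otimes E$.}
This is clear if $L=0$. Otherwise every $L_e$ is nonzero, by Step 1. Let $e,e'$ be independent, and let $\phi\in\Phi_e$, say $B^\flat(v)=\phi\otimes e$. Choose $0\neq z\in L_{e'}$, then $a$ with $B(a,z)=e'$, and $\xi$ with $\xi(e)=1$ and $\xi(e')=0$. In \eqref{eq:Y3}, the second term on the right vanishes because $\xi(e')=0$. The third vanishes because $v$ and $Y_wz$ belong to $L$. Hence $B^\flat(Y_zv)=\phi\otimes e'$. This shows that $\Phi_e\subset\Phi_{e'}$, and both claims follow.

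\smallskip
\noindent{\sl Step 4: $K_\zeta\subset L$ for every $\zeta\neq0$.}
Let $0\neq v\in K_\zeta$ and $\xi\in E^*$. Put $\phi=B_\xi(v,\cdot)$, and take $\dot v$ as in \eqref{eq:dot}. For any $a$, let $Y$ be a map associated with $(a,\xi)$. Applying $\zeta$ to \eqref{eq:Y1} and using \eqref{eq:dot}, we get
\[
Y_wv-B_\zeta(a,w)\,\dot v\in K_\zeta\qquad\text{for all }w\in W\,.
\]
As $K_\zeta$ is isotropic, $B(v,Y_wv)=B_\zeta(a,w)B(v,\dot v)$. So \eqref{eq:Y3} with $z=v$ becomes
\[
B(Y_vv,w)=2\,\phi(w)\,B(a,v)-B_\zeta(a,w)\,B(v,\dot v)\,.
\]
If $B(v,\dot v)=0$, choose $a$ with $B(a,v)\neq0$; then $B^\flat(Y_vv)=2\,\phi\otimes B(a,v)$. If $B(v,\dot v)\neq0$, choose $a=\dot v$; then \eqref{eq:dot} gives $B^\flat(Y_vv)=-3\,\phi\otimes B(v,\dot v)$. In both cases $\phi\in\Phi$. Since $\xi$ is arbitrary, $B^\flat(v)\in\Phi\otimes E=B^\flat(L)$, and therefore $v\in L$.

\smallskip
\noindent{\sl Step 5: $L^\perp=L$.}
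Fix $\zeta\neq0$. By Step 3, $L^\perp=\Phi^\circ$, and this is also the $B_\zeta$-orthogonal of $L$. The $B_\zeta$-orthogonal of $L^\perp$ is then $L+K_\zeta$, which equals $L$ by Step 4. Thus $B$ descends to $\overline W=L^\perp/L$, and $B_\zeta$ is symplectic on $\overline W$.

Choose $e\in E$ and $\eta\in E^*$ with $\zeta(e)=0$ and $\eta(e)=1$. Let $A$ solve \eqref{eq:A} for this $e$ and $\xi=\zeta$; it acts on $\overline W$ by Step 1. Define $S\in\End\overline W$ by $B_\eta(v,w)=B_\zeta(Sv,w)$. The $\zeta$- and $\eta$-components of \eqref{eq:A} read
\[
B_\zeta(Av,w)+B_\zeta(v,Aw)=0\,,\qquad B_\zeta(SAv,w)+B_\zeta(Sv,Aw)=B_\zeta(v,w)\,.
\]
Hence $SA-AS$ is the identity of $\overline W$. Taking traces, $\overline W=0$.

\smallskip
We conclude that $L=\Phi^\circ$ is isotropic, of codimension $\dim\Phi$ and of dimension $m\dim\Phi$. As $W\neq0$, Lemma \ref{lem:pol} shows that $B$ is canonical.
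\end{proof}

\begin{remark}
Regard $W\oplus E$ as a graded nilpotent Lie algebra with bracket $B$. Equations \eqref{eq:Y1} and \eqref{eq:Y2} say that $\xi\otimes a\colon E\to W$ extends to an element of degree one of its Tanaka prolongation \cite{Ta}. Elements whose adjoint map has rank one, like those of the $L_e$, are known to govern the prolongations of infinite type \cite{DR}. No result of that theory is used above.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Darboux coordinates}\label{sec:darboux}

\subsection{Canonical and mechanical structures}

If $m\geq2$ and the symbol is canonical at every point, the {\sl polarization} of the structure is the distribution on $P$ formed by the preimages in $V_{\rm p}$ of the polarizations of the $B_{\rm p}$. It is preserved by equivalences.

\begin{theorem}\label{thm:can}
Let $(P,\Theta,\omega)$ be a variational multicontact manifold with $\dim P=2m+(m+1)n$, $n\geq1$. Around every point there are coordinates $(x^\mu,y^i,p^\mu_i,s^\mu)$ with $\omega=\dd^mx$ and $\Theta$ given by \eqref{eq:can} if, and only if,
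\begin{enumerate}[{\rm(1)}]
\item $\rk(B_{\rm p})_\xi\leq2n$ for all ${\rm p}\in P$ and $\xi\in E_{\rm p}^*$; and
\item in the case $m=2$, the polarization is involutive.
\end{enumerate}
\end{theorem}

\begin{proof}
Both conditions hold for \eqref{eq:can}. Conversely, $\dim W_{\rm p}=(m+1)n$, so (1) and Proposition \ref{prop:rank} show that the symbol is canonical everywhere; in particular, (2) makes sense. The case $m=1$ is contained in Proposition \ref{prop:mech} below. Let $m\geq2$, take an adapted chart, and work in the space of the variables $(x,u)$.

The distributions $K^\nu=\ker\dV\theta^\nu\subset\langle\partial/\partial u^I\rangle$ have constant rank. They are involutive, because $\dV\theta^\nu$ is closed along the fibers. The distributions $L_\mu=\bigcap_{\nu\neq\mu}K^\nu$ have constant rank $n$, and $L=\bigoplus_\mu L_\mu$ contains every $K^\nu$. The polarization of the structure is $L\oplus\Reeb$, so for $m=2$ condition (2) says that $L$ is involutive. For $m\geq3$ we use the argument of \cite{FG}. Given $\mu$ and $\nu$, choose $\rho\notin\{\mu,\nu\}$. Then $L_\mu$ and $L_\nu$ lie in $K^\rho$, so the brackets of their sections lie in $K^\rho\subset L$. Thus $L$ is involutive in all cases.

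By the Frobenius theorem, there are functions $y^1,\dots,y^n$ such that $(x,y)$ is a complete set of independent first integrals of $L$. As $L$ is isotropic, the $\theta^\mu$ are closed along its leaves. The Poincar\'e lemma with parameters then gives functions $S^\mu$ and $p^\mu_i$ of $(x,u)$ with
\[
\theta^\mu=\dV S^\mu-p^\mu_i\,\dV y^i\,.
\]
Hence $\dV\theta^\mu=\dV y^i\wedge\dV p^\mu_i$. By nondegeneracy, no nonzero vector of $L$ annihilates all the $p^\mu_i$. Since $\rk L=mn$, the functions $(x,y,p)$ are coordinates. Remark \ref{rem:absorb} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:mech}
Suppose that the symbol is mechanical at every point, with $n$ degrees of freedom, and that $m=1$ or $n\geq2$. Then, around every point, there are coordinates $(x^\mu,y^i,p_i,s^\mu)$ with $\omega=\dd^mx$ and
\[
\Theta=H\,\omega-p_i\,\dd y^i\wedge\dx{1}+\dd s^\mu\wedge\dx{\mu}\,.
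\]
\end{proposition}

\begin{proof}
Let $m\geq2$. Choose base coordinates such that $\dV\theta^1\neq0$ at the given point. Near it, $\dV\theta^1$ is symplectic in the variables $u$, and $\dV\theta^\mu=f^\mu\,\dV\theta^1$ for some functions $f^\mu$. Then $\dV f^\mu\wedge\dV\theta^1=0$, which implies $\dV f^\mu=0$ because $2n\geq4$. So the values of the symbol span a line field $\langle f^\mu(x)\,\partial/\partial x^\mu\rangle$ on spacetime. Take independent first integrals of it as new coordinates $x^2,\dots,x^m$, and find $x^1$ with $\omega=\dd^mx$ by one integration. In an adapted chart with these base coordinates, $\dV\theta^\mu=0$ for $\mu\geq2$. For $m=1$ this preparation is not needed.

The symplectic Darboux theorem with parameters gives coordinates $(x,y,p)$ with $\dV\theta^1=\dV y^i\wedge\dV p_i$. Therefore $\theta^1=\dV S^1-p_i\,\dV y^i$, and $\theta^\mu=\dV S^\mu$ for $\mu\geq2$. Now apply Remark \ref{rem:absorb}.
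\end{proof}

In both results, the forms $\theta^\mu$ obtained differ from those of the flat model by exact forms. Hence these charts yield Darboux coordinates.

\subsection{Structures without Darboux coordinates}\label{sec:obstr}

We first deform the flat model of an arbitrary symbol $B$, with $E=\R^m$. Given $a\in W$ and $\xi\in E^*$, define, for $u\in W$ near $0$,
\begin{equation}\label{eq:deform}
g(u)\,e=e+\xi(e)\,B(u,a)\quad(e\in E)\,,\qquad \theta_{a,\xi}=g(u)^{-1}\theta_B\,.
\end{equation}
The origin of this formula is the following, although it is not needed in the proofs. The $E$-valued form $\dd s+\theta_B$ is preserved by the vector field $X=\partial_a-\frac12B^\mu(a,u)\,\partial/\partial s^\mu$. One renormalizes this form so that the commuting fields $\partial/\partial s^\mu+\xi_\mu X$ become the Reeb fields, and restricts it to $s=0$.

\begin{proposition}\label{prop:deform}
Near $u=0$, the structure $\Theta[\theta_{a,\xi}]$ is variational multicontact, of constant type $B$. If it is equivalent, at the origin, to the flat model, then \eqref{eq:Y1} and \eqref{eq:Y2} have a solution $Y$ for this pair $(a,\xi)$.
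\end{proposition}

\begin{proof}
Write $\theta=\theta_{a,\xi}$ and $\lambda=\xi\circ\theta$. The exterior derivative of $g\,\theta=\theta_B$, evaluated on constant vectors $v,w$, is
\[
\lambda(w)B(v,a)-\lambda(v)B(w,a)+g\,\dd\theta(v,w)=B(v,w)\,.
\]
Equivalently,
\begin{equation}\label{eq:type}
g\,\dd\theta(v,w)=B\big(v-\lambda(v)a\,,\ w-\lambda(w)a\big)\,.
\end{equation}
At $u=0$ we have $g={\rm Id}$ and $\lambda=0$. So, near $0$, $\det g>0$ and $v\mapsto v-\lambda(v)a$ is invertible. This proves the first claim.

Let $\partial_z$ denote the derivative at $u=0$ in the direction $z\in W$. We have $(\partial_zg)e=\xi(e)B(z,a)$ and $\partial_z\lambda(v)=\frac12B_\xi(z,v)$. Hence \eqref{eq:type} gives
\begin{equation}\label{eq:der1}
\partial_z\,\dd\theta(v,w)=B_\xi(v,w)B(a,z)-\tfrac12B_\xi(z,v)B(a,w)-\tfrac12B_\xi(z,w)B(v,a)\,.
\end{equation}

An equivalence with the flat model preserves $V$, $\Reeb$ and the symbol. Thus it transforms the first two groups of coordinates by $x'=x'(x)$ and $u'=u'(x,u)$. Let $\varphi(u)=u'(0,u)$, and let $g_0$ be the Jacobian matrix of $x'$ at $0$. Then $\varphi$ is a local diffeomorphism, and
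\begin{equation}\label{eq:flat}
g_0\,\dd\theta_u(v,w)=B(D\varphi_uv,D\varphi_uw)\,,
\end{equation}
with $g_0$ independent of $u$. Put $\Gamma=(D\varphi_0)^{-1}D^2\varphi_0$, a symmetric bilinear map. Differentiating \eqref{eq:flat} and using $\dd\theta_0=B$, we get
\begin{equation}\label{eq:der2}
\partial_z\,\dd\theta(v,w)=B(\Gamma(z,v),w)+B(v,\Gamma(z,w))\,.
\end{equation}
Define $Y_zv=\Gamma(z,v)+\frac12B_\xi(z,v)\,a$. Comparing \eqref{eq:der1} with \eqref{eq:der2} gives \eqref{eq:Y1}, and the symmetry of $\Gamma$ gives \eqref{eq:Y2}.
\end{proof}

Three further constructions are needed. The last one is a coordinate version of the failure of involutivity for two components noted in \cite{FG}.

\begin{proposition}\label{prop:three}
Let $m\geq2$, and let $r$ be the dimension of the span of the values of a symbol $B$. In each of the following cases, $B$ is not a Darboux type:
\begin{enumerate}[{\rm(1)}]
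\item $r=1$ and $\dim W=2$;
\item $2\leq r<m$;
\item $m=2$ and $B$ is canonical.
\end{enumerate}
\end{proposition}

\begin{proof}
In a flat model, the span of the values of the symbol does not vary along the fibers, and it defines an involutive distribution on spacetime. Both properties are preserved by equivalences.

(1) Take $\theta^1=u^1\dd u^2$, $\theta^2=\frac12(u^1)^2\dd u^2$, and $\theta^\mu=0$ for $\mu>2$. The symbol of $\Theta[\theta]$ is
\[
\dd u^1\wedge\dd u^2\otimes\Big(\frac{\partial}{\partial x^1}+u^1\frac{\partial}{\partial x^2}\Big)\,.
\]
It has type $B$ everywhere, but its span varies along the fibers.

(2) We may assume that the values of $B$ span $\langle e_1,\dots,e_r\rangle$. Take $\theta^\mu=\theta_B^\mu$ for $\mu<m$, and $\theta^m=x^1\theta_B^2$. The symbol is $B$ composed with a unipotent matrix, so the type is $B$. Its values span
\[
\Big\langle\frac{\partial}{\partial x^1}\,,\ \frac{\partial}{\partial x^2}+x^1\frac{\partial}{\partial x^m}\,,\ \frac{\partial}{\partial x^3}\,,\dots,\frac{\partial}{\partial x^r}\Big\rangle\,,
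\]
which is not involutive.

(3) With coordinates $u=(y^i,p^1_i,p^2_i)$, take
\[
\theta^1=-p^1_i\,\dd y^i\,,\qquad\theta^2=-p^2_i\,\dd y^i+\tfrac12(p^2_1)^2\,\dd p^1_1\,.
\]
Put $\alpha^1=\dd y^1-p^2_1\,\dd p^1_1$ and $\alpha^i=\dd y^i$ for $i>1$. Then $\dd\theta^\mu=\alpha^i\wedge\dd p^\mu_i$, so the symbol is canonical everywhere. The polarization is the common kernel of the $\alpha^i$ in $V$, and $\dd\alpha^1=\dd p^1_1\wedge\dd p^2_1$ does not vanish on it. So it is not involutive, unlike the polarization of the flat model.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $m\geq1$ and let $B$ be a symbol. Every variational (pre)multicontact manifold of constant type $B$ has Darboux coordinates around each of its points if, and only if, one of the following holds:
\begin{enumerate}[{\rm(1)}]
\item $B$ is trivial;
\item $B$ is mechanical, and either $m=1$ or $\dim W\geq4$;
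\item $B$ is canonical and $m\geq3$.
\end{enumerate}
Thus these are all the variational Darboux types.
\end{theorem}

\begin{proof}
These types have Darboux coordinates by Proposition \ref{prop:adapted}, Proposition \ref{prop:mech} and Theorem \ref{thm:can}, respectively.

Conversely, let $B$ be a nontrivial Darboux type, and let $r\geq1$ be the dimension of the span of its values. If $r=1$, then $B$ is mechanical, and Proposition \ref{prop:three}(1) shows that we are in case (2). If $r\geq2$, then $r=m$ by Proposition \ref{prop:three}(2). All the structures $\Theta[\theta_{a,\xi}]$ have constant type $B$, so they are equivalent to the flat model. By Proposition \ref{prop:deform}, the hypothesis of Proposition \ref{prop:key} holds, and hence $B$ is canonical. Finally, $m\neq2$ by Proposition \ref{prop:three}(3).
\end{proof}

\begin{remark}
The proof is constructive. If $B$ is not in the list, a structure of type $B$ without Darboux coordinates is found either in Proposition \ref{prop:three} or among the forms \eqref{eq:deform}. Its coefficients are rational functions, so assuming analyticity would not enlarge the list.
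\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{sec:ex}

\subsection{Regular theories and Maxwell's theory}

The structure of a regular Lagrangian is taken to \eqref{eq:can} by the Legendre map \cite{LGMRR}, so its symbol is canonical. By Theorem \ref{thm:main}, its linear type determines it locally, up to the Hamiltonian, exactly when $m\neq2$. For $m=2$, as for the vibrating string, the only additional condition is the involutivity of the polarization.

For Maxwell's theory, $m=4$. After passing to the leaf space of $\mathcal{C}$, the premulticontact structure of \cite[Section 7.3]{LGMRR} takes the form \eqref{eq:old} with
\[
\theta^\mu=-\pi^{\mu\alpha}\,\dd A_\alpha\,,\qquad\pi^{\mu\alpha}=-\pi^{\alpha\mu}\,.
\]
The values of the symbol span $E$, $\dim W=10$, and $\rk B_\xi=6$ for $\xi\neq0$. Since $10\neq5\cdot3$, the symbol is not canonical. Hence some of the structures \eqref{eq:deform} have the linear type of Maxwell's theory at every point, but are not equivalent to it.

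\subsection{$k$-contact forms}

A $k$-contact form \cite{GGMRR} is an $\R^k$-valued $1$-form which is locally $\eta=\dd s+\theta$, where $\theta=f_I(u)\,\dd u^I$ and $\dd\theta$ is nondegenerate (see \cite{GRR}). Its symbol at a point is $\dd\eta|_{\ker\eta}$, taken up to linear isomorphisms of $\ker\eta$ and of $\R^k$. We say that two such forms are locally equivalent if, around any two given points, $F^*\eta'=g_0\,\eta$ for a local diffeomorphism $F$ and a constant $g_0\in{\rm GL}(k,\R)$.

\begin{corollary}
Let $B$ be a symbol whose values span $\R^k$. All the $k$-contact forms of constant symbol $B$ are locally equivalent if, and only if, either $k=1$, or $k\geq3$ and $B$ is canonical.
\end{corollary}

\begin{proof}
For $k=1$ this is the contact Darboux theorem. For $k\geq3$ and $B$ canonical, the proof of Theorem \ref{thm:can}, without the parameters $x$, gives $\eta^\mu=\dd s^\mu-p^\mu_i\,\dd y^i$.

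For the converse, note that the forms $\theta$ in \eqref{eq:deform} and in Proposition \ref{prop:three}(3) do not depend on $x$. So they define $k$-contact forms $\dd s+\theta$ of constant symbol. An equivalence with $\dd s+\theta_B$ preserves $\ker\dd\eta$, and therefore induces a local diffeomorphism $\varphi$ satisfying \eqref{eq:flat}. This is all that was used to obtain \eqref{eq:Y1} and \eqref{eq:Y2}, or the involutivity of the polarization. Hence, if $k\geq2$, then $B$ is canonical by Proposition \ref{prop:key}, and $k\neq2$.
\end{proof}

\subsection{Non-variational structures}

Theorem \ref{thm:main} gives at most two Darboux types for each $m$ and each value of $\dim P$. This finiteness is a consequence of the variational hypothesis.

\begin{proposition}\label{prop:nonvar}
For every $m\geq4$, there are uncountably many non-variational Darboux types of multicontact manifolds of dimension $5m+1$.
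\end{proposition}

\begin{proof}
Let $c=(c_1,c_2,c_3)$ consist of distinct nonzero real numbers. With coordinates $(x^\mu,t,u^i_j,s^\mu)$, where $1\leq i\leq m$ and $1\leq j\leq3$, put
\[
\Theta_c=\sum_{j=1}^3\exp(c_jt)\,\dd u^1_j\wedge\dots\wedge\dd u^m_j+\dd s^\mu\wedge\dx{\mu}\,.
\]
This form is preserved by the translations in $(x,u,s)$, and by the translations in $t$ combined with rescalings of the $u^1_j$. So it is homogeneous. It is multicontact by Proposition \ref{prop:adapted}, and it is not variational.

The kernel of $\Theta_c|_V$ is $\Reeb\oplus\langle\partial/\partial t\rangle$. The restriction to $V$ of $i(\partial/\partial t)\dd\Theta_c-\tau\,\Theta_c$ has a larger kernel exactly when $\tau\in\{c_1,c_2,c_3\}$. Hence the linear type determines this set up to a common factor, and we obtain uncountably many types.

Now let $(P,\Theta,\omega)$ have the constant type of $\Theta_c$. A linear type is an orbit of a Lie group, so the isomorphisms $\ell$ of Definition \ref{def:type} can locally be chosen to depend smoothly on the point. Use them to pull back the coframe of the model, and restrict to a slice $s={\rm const}$ of a chart \eqref{eq:adapted}. We obtain a coframe $(\dd x^\mu,\lambda,\alpha^i_j)$ in the variables $(x,u)$ such that, with $\epsilon_j=\alpha^1_j\wedge\dots\wedge\alpha^m_j$,
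\[
\vartheta=\sum_j\epsilon_j+\gamma^\mu\wedge\dx{\mu}\,,\qquad
\dd\vartheta=\lambda\wedge\sum_jc_j\epsilon_j+\chi\wedge\omega
\]
for some $1$-forms $\gamma^\mu$ and $\chi$. Therefore
\[
\sum_j\big(\dd\epsilon_j-c_j\lambda\wedge\epsilon_j\big)+\big(\dd\gamma^\mu\wedge\dx{\mu}-\chi\wedge\omega\big)=0\,.
\]
Each monomial of the $j$-th summand contains at least $m-1$ of the forms $\alpha^1_j,\dots,\alpha^m_j$. Each monomial of the last summand contains at least $m-1$ of the $\dd x^\mu$. Since $2(m-1)>m+1$, the four summands have no monomial in common, so each of them vanishes. That is, $\dd\epsilon_j=c_j\lambda\wedge\epsilon_j$, and the $\gamma^\mu$ are closed along the fibers.

Differentiating, $\dd\lambda\wedge\epsilon_j=0$ for $j=1,2,3$. So every monomial of the $2$-form $\dd\lambda$ would contain a factor from each of the three groups; hence $\dd\lambda=0$. Write $\lambda=\dd t$. The forms $\exp(-c_jt)\,\epsilon_j$ are closed, decomposable and nowhere zero, so they are locally of the form $\dd u^1_j\wedge\dots\wedge\dd u^m_j$. The functions $(x,t,u^i_j)$ are coordinates, and the $\gamma^\mu$ are removed by Remark \ref{rem:absorb}. Thus $\Theta=H\omega+\Theta_c$. As $\Theta_c$ is homogeneous, its type is a Darboux type.
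\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions and outlook}

We have determined all the linear types of variational (pre)multicontact structures which satisfy a Darboux theorem. Apart from the trivial and the mechanical types, only the canonical Hamiltonian model does so, and only in spacetime dimension at least three. For the canonical type in dimension two, the involutivity of the polarization is necessary and sufficient. Any Darboux theorem for another variational type, such as that of Maxwell's theory, must include a differential hypothesis.

Two questions are not settled here.
\begin{itemize}
\item We have not classified the non-variational Darboux types. Proposition \ref{prop:nonvar} shows that, for $m\geq4$, any such classification contains continuous parameters.
\item For a general symbol outside the list of Theorem \ref{thm:main}, we do not give a complete set of obstructions to Darboux coordinates for an individual structure. The methods of \cite{LIL} are a natural starting point.
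\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Aw}
A.~Awane, $k$-symplectic structures, {\sl J. Math. Phys.} {\bf 33} (1992) 4046--4052.

\bibitem{EDS}
R.L.~Bryant, S.S.~Chern, R.B.~Gardner, H.L.~Goldschmidt, P.A.~Griffiths, {\sl Exterior Differential Systems}, MSRI Publications {\bf 18}, Springer, New York, 1991.

\bibitem{LGMRR}
M.~de Le\'on, J.~Gaset, M.C.~Mu\~noz-Lecanda, X.~Rivas, N.~Rom\'an-Roy, Multicontact formulation for non-conservative field theories, {\sl J. Phys. A} {\bf 56} (2023) 025201; arXiv:2209.08918.

\bibitem{LGMRR2}
M.~de Le\'on, J.~Gaset, M.C.~Mu\~noz-Lecanda, X.~Rivas, N.~Rom\'an-Roy, Practical introduction to action-dependent field theories, arXiv:2409.08340.

\bibitem{LIL}
M.~de Le\'on, R.~Izquierdo-L\'opez, M.~Lainz, The Spencer cohomology and integrability of multisymplectic structures, arXiv:2607.05267.

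\bibitem{LIR}
M.~de Le\'on, R.~Izquierdo-L\'opez, X.~Rivas, Brackets in multicontact geometry and multisymplectization, arXiv:2505.13224.

\bibitem{LIRRV}
M.~de Le\'on, R.~Izquierdo-L\'opez, X.~Rivas, N.~Rom\'an-Roy, A.~Villanova, Extended Hamiltonian formalism for multicontact field theories, arXiv:2611.22783.

\bibitem{LRS}
J.~de Lucas, X.~Rivas, T.~Sobczak, Foundations on $k$-contact geometry, arXiv:2409.11001.

\bibitem{DR}
B.~Doubrov, O.~Radko, Graded nilpotent Lie algebras of infinite type, arXiv:1001.0379.

\bibitem{FG}
M.~Forger, L.G.~Gomes, Multisymplectic and polysymplectic structures on fiber bundles, {\sl Rev. Math. Phys.} {\bf 25} (2013) 1350018; arXiv:0708.1586.

\bibitem{GGMRR}
J.~Gaset, X.~Gr\`acia, M.C.~Mu\~noz-Lecanda, X.~Rivas, N.~Rom\'an-Roy, A contact geometry framework for field theories with dissipation, {\sl Ann. Phys.} {\bf 414} (2020) 168092.

\bibitem{GRR}
J.~Gaset-Rif\`a, X.~Rivas, N.~Rom\'an-Roy, A survey on geometric frameworks for action-dependent classical field theories and their relationship, arXiv:2506.11646.

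\bibitem{GLRR}
X.~Gr\`acia, J.~de Lucas, X.~Rivas, N.~Rom\'an-Roy, On Darboux theorems for geometric structures induced by closed forms, arXiv:2306.08556.

\bibitem{Ma}
G.~Martin, A Darboux theorem for multi-symplectic manifolds, {\sl Lett. Math. Phys.} {\bf 16} (1988) 133--138.

\bibitem{RW}
L.~Ryvkin, T.~Wurzbacher, An invitation to multisymplectic geometry, arXiv:1804.02553.

\bibitem{Ta}
N.~Tanaka, On differential systems, graded Lie algebras and pseudo-groups, {\sl J. Math. Kyoto Univ.} {\bf 10} (1970) 1--82.

\end{thebibliography}

\end{document}
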